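\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage[plainpages=false]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\FO}{\textnormal{\textsc{fo}}}
\newcommand{\MSO}{\textnormal{\textsc{mso}}}
\newcommand{\fin}{\textup{Fin}}
\newcommand{\nexp}[1]{#1\textnormal{-\textsc{exp}}}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\qr}{\operatorname{qr}}
\newcommand{\qad}{\operatorname{qad}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\AS}{\mathfrak{A}}
\newcommand{\BS}{\mathfrak{B}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\FS}{\mathfrak{F}}
\newcommand{\KS}{\mathfrak{K}}
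\newcommand{\MS}{\mathfrak{M}}
\newcommand{\TS}{\mathfrak{T}}
\newcommand{\US}{\mathfrak{U}}
\newcommand{\WS}{\mathfrak{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal Translations of Order-Invariant First-Order Logic\\ on Depth-Bounded Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the cost of removing the order from order-invariant
  first-order (FO) sentences on structures of tree-depth at most $d$.
  Eickmeyer, Elberfeld, and Harwath gave a translation into FO of $d$-fold
  exponential size and quantifier alternation depth $3d$, and they asked for
  a corresponding lower bound. We show that one exponential suffices: a
  sentence of size $n$ and quantifier rank $q$ has a translation of size
  $O(d(2^q+qn))$. We also construct sentences of size $O(q^2)$ whose
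  translations need quantifier rank $\Omega(d\,2^q)$, for all $d$
  simultaneously. In terms of $n$ and $d$, the worst-case size is
  $d\cdot 2^{\Theta(n)}$. A tower of exponentials does become necessary if the
  alternation depth has to be bounded in terms of $d$. For $d\geq2$, we show
  that the best such bound is $d-1$, and that the optimal size under this or
  any larger bound is $(d-1)$-fold exponential.
\end{abstract}

\section{Introduction}

Two logics of the same \emph{expressivity} can differ widely in the length of
their definitions. Every collapse of one logic to another therefore raises a
question about \emph{succinctness}: how much must a sentence grow when it is
translated? We answer this question for order-invariant first-order logic and
plain first-order logic (\FO) on structures of bounded tree-depth.
Figure~\ref{fig:results} lists the bounds.

\begin{figure}[t]
  \begin{center}
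    \begin{tabular}{l c c l}
      \toprule
      & $\size{\psi}$ & $\qad(\psi)$ & lower bounds\\
      \midrule
      \cite{EEH} & $\nexp{d}(q)$ & $3d$ & \\
      Theorem~\ref{thm:short} & $O\big(d\,(2^q+q\size{\phi})\big)$
        & $\qad(\phi)+O(d)$ & Theorem~\ref{thm:lower}\\
      Theorem~\ref{thm:flat}
        & $\min\{\size{\phi}\cdot\nexp{(d-1)}(q),\ \nexp{d}(q)\}$
        & $d-1$ & Theorem~\ref{thm:flat-lower}\\
      \bottomrule
    \end{tabular}
  \end{center}
  \caption{Size and alternation depth of an \FO-sentence $\psi$ that agrees,
    on tree-depth at most $d$, with an order-invariant sentence $\phi$ of
    quantifier rank $q$. The last row assumes $d\geq2$.}
  \label{fig:results}
\end{figure}

An \emph{order-invariant} sentence may refer to a linear order on the universe,
but its truth must be the same for all orders. By an example of Gurevich
(see~\cite[Ch.~5]{Libkin}), such sentences are more expressive than \FO{} in
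general. They collapse to \FO{} on trees~\cite{BS} and on hollow
trees~\cite{GS}; see~\cite{GG} for a recent overview. Eickmeyer, Elberfeld, and
Harwath~\cite{EEH} proved the collapse on structures of tree-depth at most $d$.
Their translation has $d$-fold exponential size and alternation depth at most
$3d$, and we know of no later improvement. They gave a similar translation for
monadic second-order logic (\MSO), which collapses on these structures
by~\cite{EGT}. For \MSO{} they also proved that the tower is unavoidable:
sentences of size $O(d)$ can require translations whose size is a tower of
height $d$. They asked whether order-invariant \FO{} admits a corresponding
lower bound.

It does not. We give a translation whose size is singly exponential in the
given sentence and linear in $d$ (Theorem~\ref{thm:short}). Its leading term
$d\cdot 2^q$ is optimal up to a constant factor, jointly in $d$ and the
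quantifier rank $q$ (Theorem~\ref{thm:lower}). Hence the worst-case size for
sentences of size $n$ is $d\cdot2^{\Theta(n)}$ (Corollary~\ref{cor:gap}).

The translation of~\cite{EEH} has two features that our short translation
lacks. Its alternation depth is independent of the given sentence, and its size
depends on that sentence only through $q$. We show that each of these features
forces a tower of exponentials, and we determine its height: it is $d-1$ for
the first and $d$ for the second. We also lower the alternation depth from $3d$
to the optimal value $d-1$ (Theorems~\ref{thm:flat} and~\ref{thm:flat-lower}).
For plain \FO, a collapse to $3d$ alternations is known more generally on
classes of tree rank $d$~\cite{GPSST}.

\paragraph{Proof techniques}
In~\cite{EEH}, the components of a structure are sorted recursively by their
types, and one sentence is written for every type. The tower comes from the
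number of types. We keep the idea of a recursively sorted order, but we never
list the types. We write a short formula that \emph{compares} two of them, in
the spirit of the formulae for numbers encoded by trees
in~\cite[Sec.~10.3]{FG}. With it we interpret an ordered kernel in the unordered
structure. The kernel results from the usual pruning of repeated
subtrees~\cite{GH,NO}. It can be huge, but each of its elements is described by
$O(dq)$ variables. To keep the recursion short, we use the technique of
Ferrante and Rackoff~\cite{FR} and Solovay for iterated definitions
(see~\cite{Avigad,BJ}), in a form that also avoids copying long parameter lists.

For the lower bound, we use the order to name the leaves of a tree and to look
the tree up in a catalogue that is part of the structure. Adding a large
auxiliary part to make a sentence invariant is an idea from Gurevich's example.
The lower bounds for bounded alternation depth rest on the argument of Chandra
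and Harel~\cite{CH} and on H{\aa}stad's depth hierarchy theorem~\cite{Hastad}.

\paragraph{Organisation of this paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:short} contains
the short translation and Section~\ref{sec:lower} the matching lower bound.
Section~\ref{sec:flat} treats translations of bounded alternation depth.

\section{Background}
\label{sec:background}

\paragraph{General notation}
We write $[i,j]:=\{i,\dots,j\}$ and $[j]:=[1,j]$. Let $\exp_0(n):=n$ and
$\exp_{h+1}(n):=2^{\exp_h(n)}$. A quantity is in $\nexp{h}(q)$ if it is at most
$\exp_h(p(q))$ for a polynomial $p$. All orders are linear. The \emph{height}
of a rooted forest is the largest number of vertices on a root-to-leaf path.
Implicit constants may depend on the signature. They do not depend on the
tree-depth, except in Section~\ref{sec:flat}.

\paragraph{Logic}
Signatures are finite and relational, and structures are finite and non-empty.
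Let $\sigma^\leq:=\sigma\cup\{\leq\}$. An $\FO[\sigma^\leq]$-sentence is
\emph{order-invariant on} a class of $\sigma$-structures if it has the same
truth value on all ordered expansions of each member. This common value is its
value on the unordered structure. If no class is named, we mean all finite
structures.

The connectives are $\neg,\wedge,\vee$; all others are abbreviations. The
\emph{size} $\size{\phi}$ is the number of symbols of $\phi$, where a variable
counts as one symbol. We write $\qr(\phi)$ for the quantifier rank. The
\emph{alternation depth} $\qad(\phi)$ is the largest number of changes between
$\exists$ and $\forall$ on a path of the syntax tree of the negation normal
form. We write $\AS\equiv_q\BS$ if $\AS$ and $\BS$ agree on all sentences of
rank at most $q$. The following facts are standard
(see~\cite{Libkin,Makowsky}).
\begin{enumerate}
\item[(F1)] Any two orders with at least $2^q$ elements are
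  $\equiv_q$-equivalent. So are the ordered sums of $m$ and of $m'$ copies of
  one ordered structure, if $m,m'\geq2^q$. Ordered disjoint sums preserve
  $\equiv_q$.
\item[(F2)] A formula of alternation depth $a$ has a prenex form with the same
  atoms, up to renaming, the same number of quantifiers, and $a+2$ possibly
  empty quantifier blocks, the first of which is existential.
\item[(F3)] Relativisation to an existential formula does not increase the
  alternation depth.
\end{enumerate}

\paragraph{Tree-depth}
The empty graph has tree-depth $0$. A non-empty connected graph $G$ has
tree-depth $\td(G):=1+\min_r\td(G-r)$, and the tree-depth of any other graph is
the maximum over its components. Graph notions are applied to a structure
through its Gaifman graph, whose edge relation is defined by an existential
formula $\pr{edge}(x,y)$. We let $\fin_{\sigma,d}$ be the class of
$\sigma$-structures of tree-depth at most $d$, where $d\geq1$.

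We use the following facts from~\cite[Ch.~6]{NO}. Deleting a vertex lowers the
tree-depth by at most one. If all edges join a vertex to one of its ancestors
in a forest of height $h$, then the tree-depth is at most $h$. Paths in a graph
of tree-depth at most $d$ have length less than $2^d$, so an existential
formula $\pr{reach}_d(x,y)$ defines reachability on $\fin_{\sigma,d}$. Finally,
$\fin_{\sigma,d}$ is defined by a universal sentence $\td_{\leq d}$.

\section{A translation of singly exponential size}
\label{sec:short}

The aim of this section is the following theorem.

\begin{theorem}
  \label{thm:short}
  For every signature $\sigma$ there is a constant $c$ such that the following
  holds for all $d\geq1$. Let $\phi\in\FO[\sigma^\leq]$ be a sentence of
  quantifier rank $q$ that is order-invariant on a class
  $\mathcal C\subseteq\fin_{\sigma,d}$. Then $\phi$ is equivalent on
  $\mathcal C$ to an $\FO[\sigma]$-sentence $\psi$ with
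  \[
    \size{\psi}\leq c\,d\,\big(2^q+q\size{\phi}\big)
    \quad\text{and}\quad
    \qad(\psi)\leq\qad(\phi)+cd.
  \]
  It is also equivalent on $\mathcal C$ to an $\FO[\sigma]$-sentence of
  quantifier rank at most $c\,d\,2^q$.
\end{theorem}

Throughout the section, let $t:=2^q$ and let $\AS\in\fin_{\sigma,d}$ have
Gaifman graph $G$. The formulae that we construct will not depend on $\AS$.

\subsection{Codes and the ordered kernel}

A \emph{list} is a finite sequence of elements of $\AS$. We write $\Lambda$ for
the empty list, $Xa$ for the list $X$ with $a$ appended, and $X_j$ for the
prefix of $X$ of length $j$. The \emph{atomic type} $\atp(X)$ of
$X=a_1\dots a_i$ is the set of all $(R,j_1,\dots,j_r)$ with $R\in\sigma$ and
$(a_{j_1},\dots,a_{j_r})\in R^\AS$.

\emph{Elimination sequences} $X$ and their sets $D(X)$ are defined inductively.
The list $\Lambda$ is an elimination sequence with $D(\Lambda):=A$. If $X$ is
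one and $a\in D(X)$, then so is $Xa$, and $D(Xa):=K\setminus\{a\}$ for the
component $K$ of $a$ in $G[D(X)]$. Thus $X$ has no repetitions, and every
component of $G[D(X)]$ is a component of $G-X$. We call these the
\emph{components below $X$}.

A \emph{branch} is an elimination sequence $X$ with $|X|\leq d$ and
$\td(G[D(X)])\leq d-|X|$. An element $a\in D(X)$ is a \emph{root below} a
branch $X$ if $Xa$ is a branch. The list $\Lambda$ is a branch. By the
definition of tree-depth, every component below a branch contains a root.

\begin{definition}[Codes]
  Let $\Gamma_{d+1}:=\emptyset$. For $i=d,\dots,0$, let $\Gamma_i$ be the set of
  all pairs $\gamma=(\alpha_\gamma,\mu_\gamma)$, where $\alpha_\gamma$ is a set
  of tuples $(R,j_1,\dots,j_r)$ with $R\in\sigma$ of arity $r$ and
  $j_1,\dots,j_r\in[i]$, and where $\mu_\gamma\colon\Gamma_{i+1}\to[0,t]$. We
  order $\Gamma_i$ first by $\alpha_\gamma$ and then by $\mu_\gamma$. Here two
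  functions are compared at the least argument where they differ, a set is
  treated as its characteristic function, and the tuples are ordered
  lexicographically.

  The \emph{code} $\kappa(X):=(\atp(X),\mu_X)\in\Gamma_{|X|}$ of a branch $X$ is
  defined by downward induction on $|X|$. The code of a component $K$ below $X$
  is the least $\kappa(Xa)$ over all roots $a\in K$, and the roots that attain
  it are called \emph{best}. We let $\mu_X(\gamma)$ be the minimum of $t$ and
  the number of components of code $\gamma$ below $X$.
\end{definition}

An \emph{address} is a sequence $(\gamma_1,n_1)\dots(\gamma_i,n_i)$ with
$i\in[d]$, $\gamma_j\in\Gamma_j$, and $n_j\in\N$. The addresses form an infinite
ordered structure $\WS$. Its order is lexicographic, with proper prefixes
first. A relation $R\in\sigma$ holds for $(w_1,\dots,w_r)$ if some $w_l$ has all
of $w_1,\dots,w_r$ as prefixes and $(R,|w_1|,\dots,|w_r|)\in\alpha_\gamma$, where
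$\gamma$ is the last code in $w_l$.

Let $\gamma_0:=\kappa(\Lambda)$. The \emph{ordered kernel} $\MS(\AS)$ is the
substructure of $\WS$ induced by the addresses that satisfy
$n_j<\mu_{\gamma_{j-1}}(\gamma_j)$ for all $j\in[i]$. It involves no choice of
roots.

\begin{lemma}
  \label{lem:kernel}
  There is an order $\preceq$ on $A$ such that $(\AS,\preceq)\equiv_q\MS(\AS)$.
\end{lemma}
\begin{proof}
  We assign addresses to the elements, starting with the branch $\Lambda$ and
  the empty sequence. Given a branch $X$ and a sequence $w$, number the
  components of each code $\gamma$ below $X$ by $0,1,2,\dots$ In the one with
  number $n$, choose a best root $a$, give it the address $w(\gamma,n)$, and
  continue with $Xa$ and $w(\gamma,n)$.

  Every element is chosen exactly once, and distinct elements get distinct
  addresses. Two adjacent elements stay in the same component until one of them
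  is chosen. Hence the entries of any tuple in a relation of $\AS$ lie on one of
  the chosen branches, whose code records the tuple. It follows that the
  assignment is an isomorphism from an ordered expansion of $\AS$ to an induced
  substructure $\AS'$ of $\WS$.

  Let $w$ be in $\AS'$ and $w'$ in $\MS(\AS)$, with the same sequence of codes.
  We also allow both to be empty. For each $\gamma$, the numbers $n$ with
  $w(\gamma,n)$ in $\AS'$ form an initial segment of $\N$, of length $\ell$,
  say. Those with $w'(\gamma,n)$ in $\MS(\AS)$ form an initial segment of length
  $\min\{\ell,t\}$. By (F1), Duplicator wins the $q$-round game on these two
  segments.

  In the $q$-round game on $\AS'$ and $\MS(\AS)$, Duplicator maintains a
  bijection between the prefixes of the addresses played on the two sides. When
  Spoiler plays an address, she goes through its prefixes in order of length. If
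  $w$ is matched with $w'$ and the next prefix is $w(\gamma,n)$, she answers $n$
  by some $n'$ in the auxiliary game for $(w,w',\gamma)$, and she matches
  $w(\gamma,n)$ with $w'(\gamma,n')$. Moves in $\MS(\AS)$ are treated
  symmetrically. Each auxiliary game receives at most one move per round. The
  bijection therefore preserves codes, the prefix relation, and the
  lexicographic order. So it preserves all relations of $\WS$.
\end{proof}

\subsection{Short formulae for recursive definitions}

From now on we assume that $|A|\geq2$ and that two variables $\zero$ and $\one$
hold distinct elements. Any variable can then serve as a \emph{bit}, with value
$1$ if it equals $\one$ and value $0$ otherwise.

Let $Q_1,\dots,Q_k$ be a constant number of relations of the same arity, and
let $\bar e_i\in\{\zero,\one\}^k$ be the $i$-th unit vector. A relation $T$ is a
\emph{table} for them if $T(\bar e_i,\one,\bar u)$ is equivalent to
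$Q_i(\bar u)$ and $T(\bar e_i,\zero,\bar u)$ is equivalent to
$\neg Q_i(\bar u)$, for all $i$. If formulae $\pi_i(\bar u)$ define the $Q_i$,
then a table is defined by their \emph{table formula}
\[
  \bigvee_{i\in[k]}\Big(\bar s=\bar e_i\wedge
  \big((b=\one\wedge\pi_i(\bar u))\vee(b=\zero\wedge\neg\pi_i(\bar u))\big)\Big).
\]
The next lemma is a version of the known technique for eliminating
definitions~\cite{FR,Avigad,BJ}.

\begin{lemma}[Sharing Lemma]
  \label{lem:sharing}
  For every formula $\theta$ that uses $Q_1,\dots,Q_k$ there is a formula
  $\theta'$ of size $O(\size{\theta})$ and alternation depth $\qad(\theta)+O(1)$
  that is equivalent to $\theta$ whenever $T$ is a table for $Q_1,\dots,Q_k$. It
  contains no $Q_i$ and just one atom $T(\bar z)$, where $\bar z$ is a tuple of
  distinct bound variables.
\end{lemma}
\begin{proof}
  Bring $\theta$ into prenex negation normal form by (F2), and replace each
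  literal that contains some $Q_i$ by the equivalent $T$-atom. The result has a
  quantifier prefix $\Pi$ and a matrix $\xi$ whose $T$-atoms
  $T(\bar v_1),\dots,T(\bar v_r)$ all occur positively. Let $\xi'$ result from
  $\xi$ by replacing $T(\bar v_j)$ with $b_j=\one$, and let
  \[
    \theta':=\Pi\ \exists b_1\dots\exists b_r\,\Big(\xi'\wedge\forall\bar z\,
    \Big(\bigvee_{j\in[r]}(b_j=\one\wedge\bar z=\bar v_j)\to T(\bar z)\Big)\Big).
  \]
  The second conjunct allows $b_j=\one$ only if $T(\bar v_j)$ holds. As $\xi$ is
  monotone in these atoms, suitable $b_j$ exist if, and only if, $\xi$ holds.
\end{proof}

Our recursive definitions have lists as arguments. Passing a list of length $d$
through $d$ levels of recursion would cost $d^2$ symbols, so we pass only the
changes. A \emph{slot} is a pair $(f,x)$ of a bit and an element. A tuple of
slots denotes the list of those $x$ whose bit $f$ is $1$.

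A \emph{system} consists of a constant number of \emph{predicates}
$Q(X,Y,u,v)$, with two list arguments and two element arguments. Unused
arguments are not written. Two of the predicates are \emph{basic} and have a
fixed meaning:
\begin{itemize}
\item $\pr{bef}(X,u,v)$ says that $u$ occurs in $X$ and that $v$ does not occur
  before the first $u$;
\item $\pr{full}(X)$ says that $X$ has at least $d$ distinct entries.
\end{itemize}
Every other predicate has a \emph{rule}. This is a formula that quantifies over
elements only and is built from $\sigma$-atoms, equalities, and \emph{calls}
$Q(X',Y',u',v')$ of predicates. In a call, each of $X',Y'$ has one of the forms
$X$, $Y$, $Xw$, $Yw$ for a variable $w$. At \emph{stage} $0$, all non-basic
predicates are false. Stage $j+1$ is obtained by evaluating the rules with the
predicates of stage $j$.

\begin{lemma}
  \label{lem:unfold}
  Consider a system whose rules have total size $s\geq1$ and alternation depth
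  $O(1)$, and let $m=O(d)$. On lists given by $d$ slots, stage $m$ of each
  predicate is defined by an $\FO[\sigma]$-formula of size $O(ds)$ and
  alternation depth $O(d)$.
\end{lemma}
\begin{proof}
  Give each basic predicate the rule that just calls this predicate with the
  same arguments. A \emph{move} $\bar h$ is a tuple of six variables that
  transforms a pair of lists into a new pair. It has one half for each new list.
  This half consists of a \emph{source bit}, which selects one of the old lists,
  and of a slot, which is appended to it. The list arguments of any call are
  described by a move.

  Let $(X^0,Y^0)$ be the given lists, and let $(X^l,Y^l)$ result from them by
  moves $\bar h_1,\dots,\bar h_l$. For $l=m,\dots,0$ we construct a formula
  $\tau_l(\bar s,b,u,v)$ that defines a table for the predicates of stage $m-l$
  at $(X^l,Y^l)$. Its further free variables are $\zero$, $\one$, the given
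  slots, and $\bar h_1,\dots,\bar h_l$.

  For $\tau_m$, we must evaluate the basic predicates on $X^m$. We first trace
  this list back through the moves. Quantify bits $p_0,\dots,p_m$ such that $p_m$
  selects the first list and $p_{l-1}$ is the source bit in the half of
  $\bar h_l$ selected by $p_l$. Then quantify $d+m$ slots $(f_j,x_j)$. Require
  that the first $d$ are those of the given list selected by $p_0$, and that slot
  $d+l$ is the slot in the half of $\bar h_l$ selected by $p_l$. These slots
  denote $X^m$. Now $\pr{bef}(X^m,u,v)$ is expressed by $\beta_1$, where
  $\beta_{d+m+1}$ is false and
  \[
    \beta_j:=(f_j=\one\wedge x_j=u)\vee\big(\neg(f_j=\one\wedge x_j=v)\wedge\beta_{j+1}\big).
  \]
  Further, $\pr{full}(X^m)$ is expressed by
  $\forall z_1\dots\forall z_{d-1}\exists u\,(\pr{bef}(X^m,u,u)\wedge\bigwedge_j u\neq z_j)$.
  So $\tau_m$ has size $O(d)$ and alternation depth $O(1)$.

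  For $l<m$, write each call in the rules as an atom $Q(\bar h,u',v')$, where
  $\bar h$ describes its list arguments. Apply the Sharing Lemma to the table
  formula of the rules. The result has size $O(s)$ and contains a single atom
  $T(\bar s',b',\bar h_{l+1},u',v')$, where we have named its bound variables
  suitably. Replace this atom by $\tau_{l+1}(\bar s',b',u',v')$. If bound
  variables are chosen fresh, the other free variables of $\tau_{l+1}$ are not
  captured, and we obtain $\tau_l$. Each step adds $O(s)$ symbols and $O(1)$
  alternations. The required formulae are $\tau_0(\bar e_i,\one,u,v)$.
\end{proof}

\subsection{Comparing codes}

We identify a tuple $\bar n=(n_0,\dots,n_{q-1})$ of bits with the number
$\sum_j n_j2^j\in[0,t-1]$.

\begin{lemma}
  \label{lem:compare}
  There are $\FO[\sigma]$-formulae of size $O(d\,2^q)$ and alternation depth
  $O(d)$ that express the following, for branches $X,Y$ of equal length given by
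  $d$ slots:
  \begin{enumerate}
  \item $\kappa(X)\leq\kappa(Y)$;
  \item $u$ is a best root below $X$;
  \item $\bar n<\mu_X(\kappa(Yw))$, provided that $w$ is a root below $Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We give a system with four non-basic predicates: $\pr{conn}$, $\pr{match}$,
  $\pr{ok}$, and $\pr{le}$. All other names below are abbreviations. For a list
  without repetitions, $\pr{bef}$ is the order of its entries. So formulae of
  constant size express $u\in X$, the first and the last entry of $X$, and its
  successor relation $\pr{next}$. The first two rules are
  \begin{align*}
    \pr{conn}(X,u,v)\ \Leftarrow\ {}& u\notin X\wedge v\notin X\ \wedge\\
    &\big(u=v\vee\pr{edge}(u,v)\vee\exists w\,(\pr{conn}(X,u,w)\wedge\pr{conn}(X,w,v))\big),\\
    \pr{match}(X,Y,u,v)\ \Leftarrow\ {}&\big(\pr{first}(X,u)\wedge\pr{first}(Y,v)\big)\ \vee\\
    &\exists u'\exists v'\,\big(\pr{match}(X,Y,u',v')\wedge\pr{next}(X,u',u)\wedge\pr{next}(Y,v',v)\big).
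  \end{align*}
  At stage $j\geq1$, $\pr{conn}$ says that $u$ and $v$ have distance at most
  $2^{j-1}$ in $G-X$. From stage $d+1$ on, it therefore defines reachability in
  $G-X$. From the same stage on, $\pr{match}$ says that $u$ and $v$ occupy the
  same position in $X$ and $Y$, for lists of length at most $d$ without
  repetitions.

  Two further statements now have constant size. First, for an elimination
  sequence $X$, we have $u\in D(X)$ if, and only if, $X$ is empty or $u$ is
  connected in $G-X$ to a neighbour of the last entry of $X$. Second, we can
  compare $\atp(X)$ with $\atp(Y)$: quantify over tuples of entries of $X$,
  transfer them to $Y$ by $\pr{match}$, and compare their positions by
  $\pr{bef}$. The third rule is
  \[
    \pr{ok}(X)\ \Leftarrow\ \forall u\,\big(u\in D(X)\to
    \neg\pr{full}(X)\wedge\exists v\,(\pr{conn}(X,u,v)\wedge\pr{ok}(Xv))\big).
  \]
  For an elimination sequence $X$ of length $i\leq d$, it says from stage
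  $2d+2-i$ on that $X$ is a branch. Indeed, for $i=d$ the rule says that $D(X)$
  is empty, and for $i<d$ it is the inductive definition of tree-depth.

  The predicate $\pr{le}(X,Y)$ is meant to express $\kappa(X)\leq\kappa(Y)$. Let
  \begin{align*}
    \pr{root}(X,u):={}&u\in D(X)\wedge\pr{ok}(Xu),\\
    \pr{best}(X,u):={}&\pr{root}(X,u)\wedge\forall v\,
      \big(\pr{root}(X,v)\wedge\pr{conn}(X,u,v)\to\pr{le}(Xu,Xv)\big),\\
    \pr{act}(\bar n,\bar z,z):={}&\bigvee_{0\leq j<q}\Big(n_j=\one\wedge
      \bigvee_{2^j\leq l<2^{j+1}}z=z_l\Big),\\
    \pr{more}(X,Y,w,\bar n):={}&\forall z_1\dots\forall z_{t-1}\,\exists u\,
      \Big(\pr{best}(X,u)\wedge\pr{le}(Xu,Yw)\wedge\pr{le}(Yw,Xu)\\
      &\qquad\wedge\forall z\,\big(\pr{act}(\bar n,\bar z,z)\to\neg\pr{conn}(X,u,z)\big)\Big),\\
    \pr{exc}(X,Y,w):={}&\pr{root}(X,w)\wedge\exists\bar n\,
      \big(\pr{more}(X,X,w,\bar n)\wedge\neg\pr{more}(Y,X,w,\bar n)\big).
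  \end{align*}
  The last rule is
  \begin{align*}
    \pr{le}(X,Y)\ \Leftarrow\ {}&\atp(X)<\atp(Y)\ \vee\ \Big(\atp(X)=\atp(Y)\ \wedge\\
    &\forall w\,\big(\pr{exc}(X,Y,w)\to\exists w'\,(\pr{exc}(Y,X,w')\wedge\pr{le}(Yw',Xw))\big)\Big).
  \end{align*}

  We claim that $\pr{le}$ is correct on branches of length $i$ from stage
  $3d+3-i$ on. If $i=d$, there are no roots below $X$, and the rule compares the
  atomic types, as required. Let $i<d$, and assume that $\pr{le}$ is correct on
  branches of length $i+1$. Then $\pr{best}$ defines the best roots.

  The formula $\pr{act}$ selects exactly $\bar n$ of the variables $z_l$. Hence,
  for a root $w$ below $Y$, the formula $\pr{more}(X,Y,w,\bar n)$ says that no
  $\bar n$ elements meet all components of code $\kappa(Yw)$ below $X$.
  Equivalently, there are more than $\bar n$ such components. Since $\bar n<t$,
  this means $\bar n<\mu_X(\kappa(Yw))$. Thus $\pr{exc}(X,Y,w)$ says that $w$ is a
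  root with $\mu_X(\kappa(Xw))>\mu_Y(\kappa(Xw))$.

  Every $\gamma$ with $\mu_X(\gamma)>0$ is of the form $\kappa(Xw)$, and likewise
  for $Y$. So the second line of the rule says that for each $\gamma$ with
  $\mu_X(\gamma)>\mu_Y(\gamma)$ there is a $\gamma'\leq\gamma$ with
  $\mu_Y(\gamma')>\mu_X(\gamma')$. This is the lexicographic comparison
  $\mu_X\leq\mu_Y$, and the claim follows.

  The rules have size $O(2^q)$ and alternation depth $O(1)$. Apply
  Lemma~\ref{lem:unfold} with $m:=3d+3$. This gives the first formula. The other
  two are $\pr{best}$ and $\pr{more}$, which contain $O(1)$ calls. In them we
  represent the lists $Xu$, $Xv$, and $Yw$ by quantifying $d$ new slots. For this
  purpose we apply Lemma~\ref{lem:unfold} to the system extended by the two rules
  $\pr{ok}'(X,u)\Leftarrow\pr{ok}(Xu)$ and
  $\pr{le}'(X,Y,u,v)\Leftarrow\pr{le}(Xu,Yv)$, with one more stage, so that the
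  new slots are just those of the moves.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
  We interpret $\MS(\AS)$ in $\AS$. A \emph{representation} consists of a list
  $X=a_1\dots a_i$ with $i\in[d]$ and of numbers $n_1,\dots,n_i$ such that, for all
  $j\in[i]$,
  \[
    a_j\text{ is a best root below }X_{j-1}
    \quad\text{and}\quad n_j<\mu_{X_{j-1}}(\kappa(X_j)).
  \]
  It represents the address $(\kappa(X_1),n_1)\dots(\kappa(X_i),n_i)$. Whenever
  $\mu_X(\gamma)>0$, there is a best root $a$ below $X$ with $\kappa(Xa)=\gamma$.
  By induction on $i$, the represented addresses are therefore exactly the
  elements of $\MS(\AS)$. We store a representation in $d(q+2)$ variables: $d$
  slots with bits $1^i0^{d-i}$, and $d$ blocks of $q$ bits.

  Equality, the prefix relation, and the order of represented addresses are
  obtained by comparing the lengths, the codes $\kappa(X_j)$, and the numbers
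  $n_j$, position by position. A relation $R\in\sigma$ holds for represented
  addresses $w_1,\dots,w_r$ if, and only if, one of them, with list $a_1\dots a_i$,
  has all of them as prefixes and $(a_{|w_1|},\dots,a_{|w_r|})\in R^\AS$.

  To write these definitions briefly, we quantify over a position $j\in[0,d]$ as a
  string of bits $1^j0^{d-j}$. Two neighbouring bits tell whether $j$ equals a
  given constant. Hence the statements $j<j'$, $j'=j+1$, $j\leq|X|$, $u=a_j$,
  $\bar n=n_j$, $Z=X_j$, and $\bar n<\bar n'$ have quantifier-free definitions of
  size $O(dq)$. The set of representations, equality, the order, and each
  $R\in\sigma$ are defined by fixed first-order combinations of these statements,
  of $\sigma$-atoms, and of the formulae from Lemma~\ref{lem:compare}. So all
  formulae of the interpretation have size $O(d\,2^q)$ and alternation depth
  $O(d)$.

  Introduce a relation symbol for each of these formulae, padded to a common arity
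  $O(dq)$. In $\phi$, replace each variable by a tuple of $d(q+2)$ variables,
  relativise the quantifiers to the representations, and replace all atoms,
  including equalities, by the new symbols. The resulting formula $\phi^*$ has
  size $O(dq\size{\phi})$ and the same alternation depth as $\phi$. It holds in
  $\AS$ if, and only if, $\MS(\AS)\models\phi$. Apply the Sharing Lemma to
  $\phi^*$, and replace the single $T$-atom by the table formula of the
  interpretation. This gives a formula $\psi'$ of size
  $O(d\,2^q+dq\size{\phi})$ and alternation depth $\qad(\phi)+O(d)$. Let
  \[
    \psi:=\psi_1\vee\exists\zero\,\exists\one\,(\zero\neq\one\wedge\psi'),
  \]
  where $\psi_1$ is a sentence of constant size that defines the one-element
  models of $\phi$. By Lemma~\ref{lem:kernel}, every $\AS\in\fin_{\sigma,d}$ has an
  order $\preceq$ such that $\AS\models\psi$ if, and only if,
  $(\AS,\preceq)\models\phi$. Hence $\psi$ and $\phi$ are equivalent on
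  $\mathcal C$.

  If we skip the Sharing Lemma and substitute the interpretation directly into
  $\phi^*$, the quantifier rank is $O(dq^2+d\,2^q)=O(d\,2^q)$.
\end{proof}

\section{A matching lower bound}
\label{sec:lower}

We show that the product $d\cdot2^q$ is necessary, even for short sentences that
do not depend on $d$ and are invariant on all finite structures.

\begin{theorem}
  \label{thm:lower}
  There are a signature $\sigma$ and an $\varepsilon>0$ such that the following
  holds for all sufficiently large $q$ and $n$.
  \begin{enumerate}
  \item There is an order-invariant sentence of quantifier rank at most $q$ and
    size $O(q^2)$ such that, for every $d\geq1$, each $\FO[\sigma]$-sentence
    equivalent to it on $\fin_{\sigma,d}$ has quantifier rank at least
    $\varepsilon\,d\,2^q$.
  \item There is an order-invariant sentence of size at most $n$ for which these
    quantifier ranks are at least $d\,2^{\varepsilon n}$.
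  \end{enumerate}
\end{theorem}

For sentences as in the first part, Theorem~\ref{thm:short} gives size
$O(d\,2^q)$. Together, the two theorems also give the following.

\begin{corollary}
  \label{cor:gap}
  For this signature, let $S(n,d)$ be the least number such that every
  order-invariant sentence of size at most $n$ is equivalent on
  $\fin_{\sigma,d}$ to an \FO-sentence of size at most $S(n,d)$. Then
  $S(n,d)=d\cdot2^{\Theta(n)}$ as $n\to\infty$, uniformly in $d\geq1$.
\end{corollary}

\subsection{Counting with an order}

We need two ways of counting. The first lets both kinds of quantifiers halve an
interval, as in~\cite{FLRV}. The second is folklore.

\begin{lemma}
  \label{lem:count}
  Let $k\geq1$, and let $\theta(y)$ be a formula of constant size, possibly with
  parameters. On ordered structures, ``exactly $N$ elements satisfy $\theta$'' is
  expressible
  \begin{enumerate}
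  \item with quantifier rank $k+O(1)$ and size $O(k^2)$, for some
    $N\geq2^{k-1}$ that depends only on $k$;
  \item with size $O(k)$, for $N=2^k+1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $S$ be the set defined by $\theta$. For distinct $z_1,\dots,z_j\in S$, consider
  the elements of $S\setminus\{z_1,\dots,z_j\}$ that compare with each of
  $z_1,\dots,z_{j-1}$ as $z_j$ does. Those below $z_j$ and those above $z_j$ form
  the two \emph{sides} of $z_j$. Membership in a side has a definition of size
  $O(j)$ and rank $O(1)$.

  Let $N_k:=1$ and let $\chi_k$ be true. For even $j<k$, let $N_j:=2N_{j+1}$, and let
  $\chi_j(z_1,\dots,z_j)$ say that some $z_{j+1}$ on a side of $z_j$ satisfies
  $\chi_{j+1}$. For odd $j<k$, let $N_j:=2N_{j+1}+1$, and let $\chi_j$ say that both
  sides of $z_j$ are non-empty and that all $z_{j+1}$ on them satisfy $\chi_{j+1}$.

  A non-empty interval has at least $2M+1$ elements if, and only if, some element
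  leaves at least $M$ on both sides. For $M\geq1$, it has at least $2M$ elements if,
  and only if, every element leaves at least $M$ on some side. By downward
  induction on $j<k$, the formula $\chi_j$ thus says that some side (for even $j$)
  or both sides (for odd $j$) have at least $N_{j+1}$ elements. So
  $\exists z_1(\theta(z_1)\wedge\chi_1)$ says that $|S|\geq N:=N_1$. To express
  $|S|=N$, add that this fails for $S\setminus\{y\}$, for all $y\in S$.

  For the second part, let $\delta_0(u,v)$ say that $v$ is the successor of $u$ in
  $S$, and let
  \[
    \delta_{j+1}(u,v):=\exists w\,\forall u'\,\forall v'\,
    \big((u'=u\wedge v'=w)\vee(u'=w\wedge v'=v)\to\delta_j(u',v')\big).
  \]
  Then $\delta_j$ has size $O(j+1)$ and says that $v$ lies $2^j$ steps after $u$ in
  $S$. Apply $\delta_k$ to the first and the last element of $S$.
\end{proof}

\subsection{Looking up a tree in a catalogue}

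Fix $N\geq2$. The signature $\sigma$ has six unary symbols for \emph{nodes},
\emph{levels}, \emph{pages}, \emph{words}, \emph{entries}, and \emph{units}, a
further unary symbol $P$, and binary symbols $\sqsubseteq$, $L$, and $E$. A
structure is \emph{well-formed} if the following conditions hold.
\begin{enumerate}
\item The six sorts partition the universe.
\item The relation $\sqsubseteq$ orders the levels linearly. On the nodes, it is
  the ancestor order of a rooted tree with at least two nodes.
\item The relation $L$ assigns one level to each entry and to each node other than
  the root. It maps each root-to-leaf path, without the root, order-isomorphically
  onto the levels.
\item The $E$-successors of a page are words. Those of a word are entries, exactly
  one for each level. Those of an entry are exactly $N$ units.
\end{enumerate}

Consider a well-formed structure with $m$ levels. The \emph{value} $\val(h)$ of an
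entry $h$ is the number of its $E$-successors in $P$. A word then denotes a tuple
in $[0,N]^m$, and a page denotes a set of tuples.

Given an order $\leq$, the \emph{index} of a node is the number of its smaller
siblings. The \emph{name} of a leaf is the tuple of the indices on the path to it.
Let $W(\leq)\subseteq\N^m$ be the set of all names of leaves. This set determines
the tree up to isomorphism. We say that the tree is \emph{listed} if some page
denotes $W(\leq)$.

Let $w\neq w'$ be tuples that first differ at position $\ell$. The \emph{swap}
$\pi_{w,w'}$ is the permutation of $\N^m$ that exchanges the values $w_\ell$ and
$w'_\ell$ at position $\ell$ in all tuples that begin with $w_1,\dots,w_{\ell-1}$,
and changes nothing else. The structure is \emph{closed} if, whenever a page
denotes a set $W$ and $w\neq w'$ are in $W$, some page denotes $\pi_{w,w'}(W)$.

\begin{lemma}
  \label{lem:catalogue}
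  There is an order-invariant sentence $\phi_N$ which says that the structure has
  exactly $N$ elements, or that it is well-formed and closed and its tree is listed.
  It is obtained from a fixed formula by inserting a constant number of unnested
  statements ``exactly $N$ elements satisfy $\theta$'', with $\theta$ of constant
  size.
\end{lemma}
\begin{proof}
  Well-formedness clearly has this form. In a well-formed structure, two entries
  $h,h'$ have the same value if, and only if, exactly $N$ elements $y$ satisfy
  \[
    (E(h,y)\wedge P(y))\vee(E(h',y)\wedge\neg P(y)).
  \]
  Similarly, a node $x$ has index $\val(h)$ if, and only if, exactly $N$ elements $y$
  satisfy
  \[
    (y\text{ is a sibling of }x\text{ and }y<x)\vee(E(h,y)\wedge\neg P(y)).
  \]
  Being closed and being listed are fixed first-order statements about these two
  relations.

  Only being listed might depend on the order. The set $W(\leq)$ is determined by the
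  orders on the sets of siblings. Suppose that we exchange the indices of two siblings
  $x,x'$. Then the set $W$ of names turns into $\pi_{w,w'}(W)$, where $w,w'\in W$ are
  the names of leaves in the subtrees of $x$ and $x'$. In a closed structure, if a
  page denotes $W$, then some page denotes the new set. Any two families of sibling
  orders are connected by such exchanges, so $\phi_N$ is order-invariant.
\end{proof}

\begin{lemma}
  \label{lem:rank}
  Every $\FO[\sigma]$-sentence equivalent to $\phi_N$ on $\fin_{\sigma,d}$ has
  quantifier rank at least $dN/18$.
\end{lemma}
\begin{proof}
  Among the structures whose relations are all empty, $\phi_N$ defines those of size
  $N$. This needs rank more than $N$, which settles the case $d\leq4$. Let $d\geq5$,
  and put $m:=\lfloor(d-3)/2\rfloor\geq d/6$ and $s:=\lfloor N/2\rfloor\geq N/3$.

  Let $\TS_1$ and $\TS_1'$ consist of a root with $s+1$ and $s$ children,
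  respectively. The tree $\TS_{h+1}$ has a root above $s+1$ copies of $\TS_h$ and $s$
  copies of $\TS_h'$. The tree $\TS_{h+1}'$ has a root above $s$ copies of $\TS_h$ and
  $s+1$ copies of $\TS_h'$. By induction, $\TS_h\not\cong\TS_h'$.

  We claim that Duplicator wins the $hs$-round game on $\TS_h$ and $\TS_h'$,
  preserving depths and the ancestor order. This is clear for $h=1$. On $\TS_{h+1}$
  and $\TS_{h+1}'$, she answers a root by a root. During the first $s$ rounds, she
  pairs each newly visited subtree below a root with an unvisited isomorphic one on
  the other side, and she plays by a fixed isomorphism. This is possible because both
  sides have at least $s$ copies of each kind. Then she pairs the unvisited subtrees
  arbitrarily. For the remaining $hs$ rounds she uses an isomorphism or the inductive
  strategy within each pair. This proves the claim.

  Let $\AS$ be a well-formed structure with $m$ levels, with tree $\TS_m$, and with one
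  page for each set of names that arises from some order on $\TS_m$. Such pages exist,
  because every index is at most $2s\leq N$. We take pages, words, entries, and units
  to form an $E$-forest of height $4$, and we add no further tuples to the relations.
  Let $\AS'$ be the same structure with $\TS_m'$ in place of $\TS_m$.

  A swap defined by two names corresponds to an exchange of two siblings, so both
  structures are closed. Both have more than $N$ elements. The tree $\TS_m$ is listed
  and $\TS_m'$ is not. Hence $\AS\models\phi_N$ and $\AS'\not\models\phi_N$. Deleting
  the levels shows that both structures have tree-depth at most
  $m+\max\{m+1,4\}\leq2m+3\leq d$. Finally, Duplicator extends her strategy on the trees
  by the identity on all other elements. It preserves $L$, since it preserves depths.
  So $\AS\equiv_{ms}\AS'$, and $ms\geq dN/18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
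  Write $\phi_N$ using the first part of Lemma~\ref{lem:count}, with $k=q-O(1)$, or
  using its second part, with $k=\Omega(n)$. In both cases apply
  Lemma~\ref{lem:rank}.
\end{proof}

\section{Translations of bounded alternation depth}
\label{sec:flat}

We now require the alternation depth of the translation to be independent of the
given sentence. In this section, constants and polynomials may depend on $d$.

\begin{theorem}
  \label{thm:flat}
  Let $\phi\in\FO[\sigma^\leq]$ be a sentence of quantifier rank $q$ that is
  order-invariant on $\fin_{\sigma,d}$. Then $\phi$ is equivalent on $\fin_{\sigma,d}$
  to an $\FO[\sigma]$-sentence of alternation depth at most $d-1$ and size in
  $\nexp{d}(q)$. If $d\geq2$, there is also such a sentence of alternation depth at most
  $d-1$ and size in $\size{\phi}\cdot\nexp{(d-1)}(q)$.
\end{theorem}

The alternation depth and the heights of both towers are optimal.

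\begin{theorem}
  \label{thm:flat-lower}
  Let $d\geq2$ and $\sigma=\{E,P\}$, with $E$ binary and $P$ unary. Equivalence is
  meant on $\fin_{\sigma,d}$.
  \begin{enumerate}
  \item Some $\FO[\sigma]$-sentence has no equivalent $\FO[\sigma]$-sentence of
    alternation depth at most $d-2$.
  \item For every $a\in\N$ there are $\varepsilon>0$ and order-invariant sentences
    $\phi_n$ of size $O_a(n^3)$ such that, for large $n$, each equivalent
    $\FO[\sigma]$-sentence of alternation depth at most $a$ has size at least
    $\exp_{d-1}(\varepsilon n)$.
  \item For all large $q$ there is an order-invariant sentence of quantifier rank at most
    $q$ such that each equivalent $\FO[\sigma]$-sentence has size at least
    $\exp_d(q-O(1))$.
  \end{enumerate}
\end{theorem}

\subsection{The upper bound}

We follow the induction of~\cite{EEH}, but use a coarser equivalence relation. Its
classes do not depend on a choice of roots, so no alternations are spent on verifying
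that a root is best. In this subsection we admit the empty structure, and $t:=2^q$.

As in~\cite{EEH}, let $\tilde\sigma$ have a symbol $R_I$ of arity $|I|$ for each
$R\in\sigma$ and each non-empty set $I$ of positions of $R$. For $r\in A$, the
$\tilde\sigma$-structure $\AS^{[r]}$ has universe $A\setminus\{r\}$. In it, $R_I$ holds
for a tuple if $R$ holds after filling the positions outside $I$ with $r$. Its Gaifman
graph is that of $\AS$ with $r$ deleted. Conversely, each atomic type $\alpha$ of one
element and each $\tilde\sigma$-structure $\BS$ determine a structure $\alpha*\BS$, with
a new element $r$ of type $\alpha$, such that $(\alpha*\BS)^{[r]}=\BS$.

Let $\sim$ be the least equivalence relation on $\fin_{\sigma,d}$ that relates any two
structures with $\equiv_q$-equivalent ordered expansions. The sentence $\phi$ is constant
on each class. We have:
\begin{enumerate}
\item[(a)] Disjoint unions preserve $\sim$.
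\item[(b)] The disjoint unions of $t$ and of $t'\geq t$ copies of a structure are
  $\sim$-equivalent.
\item[(c)] If $\BS\sim\BS'$ in $\fin_{\tilde\sigma,d-1}$, then
  $\alpha*\BS\sim\alpha*\BS'$ in $\fin_{\sigma,d}$.
\end{enumerate}
For (a) and (c) it suffices to consider one step of the relation. Then (a) and (b) follow
from (F1). For (c), place the new element first in both orders and let Duplicator answer
it by its counterpart. We call a class \emph{connected} if it contains a non-empty
connected structure.

\begin{lemma}
  \label{lem:classes}
  For all $\sigma$ and $d\geq1$, the following hold on $\fin_{\sigma,d}$.
  \begin{enumerate}
  \item The number of connected classes is in $\nexp{(d-1)}(q)$, and each of them has a
    member of size in $\nexp{(d-1)}(q)$.
  \item For each connected class $\tau$ and each $j\in[t]$, a sentence $\lambda_{\tau,j}$
    of alternation depth at most $d-1$ says that at least $j$ components lie in $\tau$. Its
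    size is in $\nexp{\max\{1,d-1\}}(q)$.
  \item The number of all classes is in $\nexp{d}(q)$. Each class has a member of size in
    $\nexp{d}(q)$, and it is defined by a sentence of size in $\nexp{d}(q)$ and alternation
    depth at most $d-1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on $d$, for all signatures at once. For $d=1$, components are single
  elements. So the first part is clear, and $\lambda_{\tau,j}$ is an existential sentence
  of size $O(t^2)$.

  Let $d\geq2$. Every connected structure in $\fin_{\sigma,d}$ has the form $\alpha*\BS$
  with $\BS\in\fin_{\tilde\sigma,d-1}$. By (c), its class is determined by $\alpha$ and the
  class of $\BS$. The first part thus follows from the third part for $d-1$.

  Let $\rho_\tau(x)$ say the following about the component $\KS$ of $x$: the structure
  $\KS^{[x]}$ satisfies $\td_{\leq d-1}$, and its class and the atomic type of $x$ yield
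  $\tau$ according to (c). The universe of $\KS^{[x]}$ is defined by the existential
  formula $y\neq x\wedge\pr{reach}_d(x,y)$, and its relations are defined by atoms. By (F3)
  and induction, $\rho_\tau$ has alternation depth at most $d-2$ and size in
  $\nexp{(d-1)}(q)$. A component lies in $\tau$ if, and only if, one of its elements
  satisfies $\rho_\tau$. So the second part holds with
  \[
    \lambda_{\tau,j}:=\exists x_1\dots\exists x_j\,\Big(\bigwedge_{i}\rho_\tau(x_i)\wedge
    \bigwedge_{i<i'}\neg\pr{reach}_d(x_i,x_{i'})\Big).
  \]

  Now let $d\geq1$. By (a) and (b), the class of a structure is determined by its
  \emph{profile}: the numbers of its components in the connected classes, each cut off at
  $t$. The number of profiles is in $\nexp{d}(q)$. Each profile is defined by a conjunction
  of sentences $\lambda_{\tau,j}$ and their negations, and each class is defined by a
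  disjunction of profiles. A small member of a class is obtained by taking at most $t$
  copies of a small member of each connected class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
  For the first statement, take the disjunction of the sentences that define the classes on
  which $\phi$ holds.

  Let $d\geq2$. For each connected class $\tau$, take $t$ copies
  $\KS_{\tau,1},\dots,\KS_{\tau,t}$ of a small member of $\tau$. Let $\US$ be the disjoint
  union of all these structures, with an arbitrary order. Then $|U|\in\nexp{(d-1)}(q)$. For
  $u$ in $\KS_{\tau,j}$, put $\lambda_u:=\lambda_{\tau,j}$. By (a) and (b), each
  $\AS\in\fin_{\sigma,d}$ is $\sim$-equivalent to the $\sigma$-reduct of the substructure of
  $\US$ induced by $\{u:\AS\models\lambda_u\}$.

  We evaluate $\phi$ on this substructure with Boolean connectives. Working from the outside
  in, replace $\exists x\,\chi(x)$ by $\bigvee_{u\in U}(\lambda_u\wedge\chi(u))$ and
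  $\forall x\,\chi(x)$ by $\bigwedge_{u\in U}(\neg\lambda_u\vee\chi(u))$. Replace the atoms of
  $\phi$ by their truth values in $\US$. The result is equivalent to $\phi$. It is a Boolean
  combination of the $\lambda_u$, and its size is
  $O(\size{\phi}\cdot|U|^q\cdot\max_u\size{\lambda_u})$, which is in
  $\size{\phi}\cdot\nexp{(d-1)}(q)$.
\end{proof}

\subsection{The lower bounds}

In the forests below, $E$ points from parents to children. For $k,M\geq2$, the \emph{Sipser
function} $f_{k,M}$ in the variables $p_w$, $w\in[M]^k$, is
$\bigvee_{w_1}\bigwedge_{w_2}\bigvee_{w_3}\cdots\,p_w$. We consider circuits with literals as
inputs and with \textsc{and} and \textsc{or} gates of unbounded fan-in.

\begin{lemma}[\cite{Hastad}; see also {\cite[Thm.~1]{RST}}]
  \label{lem:sipser}
  For every $k\geq3$ there is an $\eta>0$ such that, for large $M$, every circuit of depth
  $k-1$ for $f_{k,M}$ has size at least $2^{M^\eta}$.
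\end{lemma}

The cited papers use read-once formulae whose fan-in varies between the layers. These, or
their duals, arise from $f_{k,M}$ by fixing variables.

\begin{proof}[Proof of Theorem~\ref{thm:flat-lower}]
  \emph{Part 1.} We adapt the argument of~\cite{CH}. Fix $k$. Let $\FS_1^-$ consist of $k+1$
  isolated vertices outside $P$, and obtain $\FS_1^+$ by putting one of them into $P$. Let
  $\TS_h^\pm$ be the tree with a new root above $\FS_h^\pm$. Let $\FS_{h+1}^-$ consist of
  $k+1$ copies of $\TS_h^+$, and obtain $\FS_{h+1}^+$ by replacing one copy with $\TS_h^-$.
  The forests $\FS_d^\pm$ have height $d$.

  Call a leaf \emph{special} if it is in $P$, and an inner vertex special if it has no special
  child. By induction, $\FS_h^+$ has a special root and $\FS_h^-$ has none. Hence one
  \FO-sentence $\zeta$, independent of $k$, holds in $\FS_d^+$ and fails in $\FS_d^-$.

  Consider the game with $h$ rounds in which Spoiler picks $k$ elements per round, starts in
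  $\FS_h^-$, and changes sides after every round. We show that Duplicator wins it on $\FS_h^-$
  and $\FS_h^+$. Spoiler's first move misses one of the $k+1$ components, and Duplicator copies
  the move into the $k$ common components. If $h=1$, she has won. Otherwise the structures are
  $\CS\sqcup\TS_{h-1}^+$ and $\CS\sqcup\TS_{h-1}^-$, with all chosen elements in $\CS$, and
  Spoiler moves next in the second one. Duplicator plays the identity on $\CS$, answers root by
  root in the two remaining trees, and uses the inductive strategy below these roots.

  So every prenex sentence with $d$ blocks of length at most $k$, the first one existential,
  that holds in $\FS_d^-$ also holds in $\FS_d^+$. If $\zeta$ had an equivalent of alternation
  depth at most $d-2$, then by (F2) the sentence $\neg\zeta$ would be equivalent to one of this
  form for large $k$. This is a contradiction.

  \smallskip
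  \emph{Part 2.} Let $k:=a+5$; constants may now depend on $a$. A \emph{$1$-tree} is a root with
  between $1$ and $2^{kn}$ children, all of them leaves. An \emph{$(h+1)$-tree} is a root above a
  non-empty set of pairwise non-isomorphic $h$-trees. An $h$-tree has height $h+1$.

  For $i\in[0,k]$, two $1$-trees are \emph{$\approx_i$-equivalent} if their numbers of leaves minus
  one, written with $kn$ bits, agree in the first $in$ bits. Two $(h+1)$-trees are
  $\approx_i$-equivalent if the same $\approx_i$-classes occur among their immediate subtrees. The
  relation $\approx_{i+1}$ refines $\approx_i$.

  Let $M_1:=2^n$ and $M_{h+1}:=2^{M_h}-1$, so that $M_h>\exp_h(n-1)$. For $i<k$, each
  $\approx_i$-class of $h$-trees contains at least $M_h$ classes of $\approx_{i+1}$. This is clear
  for $h=1$. Given an $(h+1)$-tree, fix a $\approx_i$-class $C$ that occurs among its immediate
  subtrees. We can replace the subtrees in $C$ by representatives of any non-empty set of
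  $\approx_{i+1}$-classes within $C$, which proves the inductive step.

  With $M:=M_{d-1}$, we can therefore choose $(d-1)$-trees $\TS_w$, for $w\in[M]^k$, such that
  $\TS_w\approx_i\TS_{w'}$ exactly if $w$ and $w'$ agree in their first $i$ entries. Let $\FS$ be
  their disjoint union, which has tree-depth at most $d$. If $d=2$, all out-degrees are at most
  $M^k$. If $d\geq3$, they are at most $\exp_{d-2}(kn)$, which is at most $M$ for large $n$. So
  $|F|\leq M^{O(1)}$.

  Take the formulae $\delta_l$ from the proof of Lemma~\ref{lem:count} for the set of
  $E$-successors of $x$. Let $\pr{bit}_j(x)$ say that there are $u_0,\dots,u_{kn}$ such that $u_0$
  is the first and $u_{kn}$ the last of these successors, $u_j\neq u_{j+1}$, and
  $u_l=u_{l+1}\vee\delta_l(u_l,u_{l+1})$ holds for all $l<kn$. In every ordered structure, this says
  that the out-degree of $x$ minus one lies in $[0,2^{kn}-1]$ and has its $j$-th bit set. So
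  $\pr{bit}_j$ is order-invariant, and it has size $O(n^2)$. Following the definition of
  $\approx_i$, we obtain order-invariant formulae of size $O(n^3)$ that express $\approx_i$ for the
  roots of $(d-1)$-trees. With $x_1,\dots,x_k$ ranging over roots, let
  \[
    \phi_n:=\exists x_1\,\forall x_2\,\big(x_2\approx_1x_1\to
    \exists x_3\,(x_3\approx_2x_2\wedge\cdots P(x_k)\cdots)\big).
  \]
  Put the root of $\TS_w$ into $P$ if $p_w$ is true, and put nothing else into $P$. Then $\phi_n$
  computes $f_{k,M}$ on $\FS$.

  Let $\psi$ be an equivalent \FO-sentence of size $s$ and alternation depth at most $a$. Bring it
  into prenex form by (F2), expand its $a+2$ blocks over $F$, and write the matrix in disjunctive
  normal form. This gives a circuit for $f_{k,M}$ of depth $a+4=k-1$ and size
  $(2|F|)^{O(s)}=M^{O(s)}$. By Lemma~\ref{lem:sipser}, $s\geq M^{\eta/2}$ for large $n$. This is at
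  least $\exp_{d-1}(\varepsilon n)$ for a suitable $\varepsilon>0$.

  \smallskip
  \emph{Part 3.} Define $h$-trees as above, but with $k=1$. Up to isomorphism, there are $M_d$
  non-empty forests of pairwise non-isomorphic $(d-1)$-trees. By the usual halving of intervals,
  ``$x$ has exactly $j$ children'' has an order-invariant definition of rank $n+O(1)$ for each
  $j\leq2^n$. Describing, level by level, which subtrees occur, we distinguish each forest from all
  the others by an order-invariant sentence of rank $n+O(1)$. Disjunctions of these sentences define
  $2^{M_d}$ different sets of forests. Up to renaming variables, there are only $2^{O(s\log s)}$
  sentences of size at most $s$. So, for large $n$, one of the disjunctions needs size at least
  $\sqrt{M_d}\geq\exp_d(n-2)$. Choose $n=q-O(1)$.
\end{proof}

\section{Conclusion}

On structures of tree-depth at most $d$, removing the order from an order-invariant sentence costs
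one exponential and a factor of $d$, and both are necessary. In contrast to the case of \MSO, a tower
of exponentials is needed only if one also bounds the alternation depth, or if one measures the given
sentence by its quantifier rank alone.

Our lower bound matches Theorem~\ref{thm:short} up to a constant factor for sentences of size
$O(2^q/q)$. For longer sentences the term $dq\size{\phi}$ dominates, and we do not know whether its
factor $dq$ can be reduced. It is also natural to ask about the collapse on trees of unbounded
height~\cite{BS}. Our recursion has no bounded depth there. Is there nevertheless a translation of
elementary size?

\end{document}
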